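# Globalization of partial group actions: criteria and exact decidability thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khrypchenko and Novikov reduced the globalization of a partial action of a group $G$ to the embedding of an amalgam, and solved the problem for semigroups whose domains are two-sided ideals. We prove a converse to their reduction. We extend their criterion to one-sided ideals and to associative algebras, and determine exactly for which $G$ an effective criterion can exist. For algebras with ideal domains, their identity characterizes globalizability if $|G|\le3$, and the problem is undecidable whenever $|G|\ge4$. For semigroups with right ideal domains, and for partial actions on finite groups, the problem is decidable exactly when $|G|\le 2$.

## 1. Introduction

Let $\mathsf V$ be a variety. A *partial action* $\theta$ of a group $G$ on $A\in\mathsf V$ is a family of isomorphisms $\theta_x:D_{x^{-1}}\to D_x$ between subalgebras of $A$, called the *domains*, such that $\theta_1=\mathrm{id}_A$ and $\theta_{xy}$ extends $\theta_x\theta_y$. Following [KN], we call $\theta$ *globalizable* if $A$ is a subalgebra of some $B\in\mathsf V$ on which $G$ acts by automorphisms, with $D_x=A\cap xA$ and $\theta_x(a)=xa$.

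Algebras over a field $\Bbbk$ are associative and not necessarily unital. When the domains are right ideals of a semigroup or a $\Bbbk$-algebra $A$, put
$$u\circ_x t=\theta_x\big(\theta_{x^{-1}}(u)\,t\big)\qquad(u\in D_x,\ t\in A).$$

### Known results

Khrypchenko and Novikov [KN] proved two main theorems.

* A partial action is globalizable if and only if an associated amalgam of $|G|$ copies of $A$ is embeddable.
* A partial action on a semigroup $A$ whose domains are two-sided ideals is globalizable if and only if
$$(su)\circ_x t=s\,(u\circ_x t)\qquad(x\in G,\ u\in D_x,\ s,t\in A).\tag{1}$$

For $|G|=2$, the second theorem follows from work of Grillet and Petrich [GP]. Khrypchenko and Klock [KK] extended it to partial actions of a group with an adjoined zero, still with two-sided ideals. They also treated the monoid $\{0,1\}$ acting on algebras.

For rings and algebras there are globalization theorems under additional hypotheses: unital algebras [DE], $s$-unital rings [DRS], semiprime rings [F], and actions induced by ideal partial representations [DJV]. In [DE, DRS, DJV] these theorems also require $A$ to be an ideal of $B$.

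On the negative side, Sapir [S] and Jackson [J] proved that embeddability of finite semigroup amalgams is undecidable, and Jackson proved the same for rings. Those results concern amalgams with a single core, which is an arbitrary subsemigroup or subring.

### New results

**Theorem A.** *Consider partial actions of $G$ on $\Bbbk$-algebras whose domains are two-sided ideals.*

*(a) Suppose the domains generate a distributive lattice of ideals, which is automatic if $|G|\le3$. Then $\theta$ is globalizable if and only if (1) holds.*

*(b) Let $\Bbbk$ be a finite field or $\mathbb Q$. For every group $G$ with $|G|\ge4$, globalizability is undecidable, even for finite-dimensional nilpotent algebras.*

**Theorem B.** *Consider partial actions of $G$ on semigroups $S$ whose domains are right ideals.*

*(a) Suppose that*
$$D_x\cap SD_y\subseteq D_y\qquad(x,y\in G,\ x\neq1),\tag{2}$$
*which is automatic if $|G|\le2$ or if the domains are two-sided ideals. Then $\theta$ is globalizable if and only if*
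$$su=s'u'\ \Longrightarrow\ s\,(u\circ_xt)=s'\big(u'\circ_y\theta_{y^{-1}x}(t)\big)\tag{3}$$
*for all $x,y\in G$, $s,s'\in S^1$, $u\in D_x$, $u'\in D_y$ and $t\in D_{x^{-1}y}$.*

*(b) For every group $G$ with $|G|\ge3$, globalizability is undecidable, even for finite nilpotent semigroups.*

For two-sided ideals, (3) is equivalent to (1), as we check in Section 3. Thus Theorem B(a) contains the semigroup theorem of [KN].

Every partial action of a group of order 2 on a group is globalizable [KN]. For all larger $G$ we have the following.

**Theorem C.** *For every group $G$ with $|G|\ge3$, it is undecidable whether a partial action of $G$ on a finite group is globalizable.*

The undecidability proofs use a converse to the amalgam theorem of [KN]. Call an amalgam *pointed* if its members have a common one-element subalgebra $\{0\}$. This is automatic for groups and for $\Bbbk$-algebras.

**Theorem D.** *Let $(A_i)_{i\in I}$ be a pointed amalgam in $\mathsf V$, and let $G$ be any group with $|G|\ge|I|$. There is a partial action of $G$ on $\prod_iA_i$ that is globalizable if and only if the amalgam is embeddable. Each of its domains has the form $\prod_iC_i$, where each $C_i$ is $\{0\}$ or some $A_i\cap A_j$.*

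In the undecidability statements $G$ is fixed. The input consists of multiplication tables or structure constants, together with the maps $\theta_x$. For infinite $G$, the statements already hold for inputs with $D_x=\{0\}$ outside a fixed finite subset of $G$. In each case we prove that the globalizable inputs are not even recursively enumerable.

## 2. Amalgams and the proof of Theorem D

An *amalgam* is a family $(A_i)_{i\in I}$ of $\mathsf V$-algebras, its *members*, such that each $A_{ij}=A_i\cap A_j$ is a subalgebra of both $A_i$ and $A_j$, with the same operations. It is *embeddable* if there is an injection of $\bigcup_i A_i$ into a $\mathsf V$-algebra that is a homomorphism on every member. We write $\cdot_i$ for multiplication in $A_i$ when necessary.

The amalgam of a partial action $\theta$ has members $A_g=\{[g,a]:a\in A\}\cong A$ for $g\in G$, where
$$[g,a]=[h,b]\iff a\in D_{g^{-1}h}\ \text{ and }\ \theta_{h^{-1}g}(a)=b.$$
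By [KN], $\theta$ is globalizable if and only if this amalgam is embeddable.

We have $A_1\cap A_x=[1,D_x]$, and for right ideal domains
$$[1,u]\cdot_x[x,t]=[1,u\circ_xt].$$
The maps $[g,a]\mapsto[xg,a]$ permute the members transitively by isomorphisms. Hence conditions established at $A_1$ transfer to every member.

**Proof of Theorem D.** Regard $I$ as a subset of $G$, and put $A_g=\{0\}$ for $g\notin I$. Let $U=\bigcup_gA_g$. The group $G$ acts on the set $U^G$ by $(xf)(g)=f(x^{-1}g)$. Let $\theta$ be the restriction of this action to $A=\prod_gA_g$. Then
$$D_x=A\cap xA=\prod_g\,(A_g\cap A_{x^{-1}g}).$$
This is a subalgebra, and $\theta_x$ is an isomorphism because the operations agree on intersections. Also $D_x=\{0\}$ for $x\notin II^{-1}$.

If the amalgam embeds in $B$, then the shift action on $B^G$ globalizes $\theta$.

Conversely, let $B\supseteq A$ be a globalization. For $a\in A_g$, let $\delta_g(a)\in A$ have value $a$ at $g$ and $0$ elsewhere. Define homomorphisms
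$$\varphi_g:A_g\to B,\qquad \varphi_g(a)=g^{-1}\delta_g(a),$$
using the action on $B$. Then $\varphi_g(a)=\varphi_h(b)$ if and only if $\theta_{hg^{-1}}(\delta_g(a))$ is defined and equals $\delta_h(b)$. By the definition of $\theta$, this happens exactly when $a=b$. So the maps $\varphi_g$ together embed the amalgam. ∎

## 3. The criteria

Conditions (1) and (3) are necessary. Indeed, in a globalization we have $u\circ_xt=u\cdot(xt)$, so both follow from associativity. We prove sufficiency by embedding the amalgam of $\theta$.

### Proof of Theorem A(a)

If $|G|\le3$, there are at most two domains other than $A$, so the lattice is distributive.

In the amalgam, (1) says that
$$(a\cdot_ib)\cdot_jc=a\cdot_i(b\cdot_jc)\qquad(a\in A_i,\ b\in A_{ij},\ c\in A_j).\tag{4}$$
Consider the algebra presented by the generating set $\bigcup_gA_g$ and the linear and multiplicative relations of all members. Any equality between two generators follows from finitely many relations. It therefore suffices to embed $(A_i)_{i\in F}$ for every finite $F\subseteq G$.

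For $\emptyset\ne J\subseteq F$, put $A_J=\bigcap_{j\in J}A_j$. Choose a linear complement $C_J$ of $\sum_{J'\supsetneq J}A_{J'}$ in $A_J$. Downward induction gives $A_J=\sum_{J'\supseteq J}C_{J'}$.

We claim that the sum $A_i=\sum_{J\ni i}C_J$ is direct. Suppose $\sum_{J\ni i}c_J=0$ with $c_J\in C_J$, and take $J$ minimal with $c_J\ne0$. Every other nonzero term lies in $A_{ij}$ for some $j\in F\setminus J$. By distributivity,
$$c_J\in A_J\cap\sum_{j\in F\setminus J}A_{ij}=\sum_{j\in F\setminus J}A_{J\cup\{j\}}.$$
This forces $c_J=0$, a contradiction.

Choose a basis of each $C_J$, and let $Y$ be the disjoint union of these bases. Each $A_i$ has a basis $Y_i\subseteq Y$, and $Y_i\cap Y_j$ is a basis of $A_{ij}$. Thus $\bigcup_{i\in F}A_i$ injects into the vector space with basis $Y$, linearly on each member.

In the free algebra on $Y$, use the length-reducing rules
$$ab\to a\cdot_ib\qquad(a,b\in Y_i).$$
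The right side does not depend on the choice of $i$. The only ambiguities are the words $abc$ with $a,b\in Y_i$ and $b,c\in Y_j$. Since $A_{ij}$ is an ideal of both members, $a\cdot_ib$ and $b\cdot_jc$ lie in the span of $Y_i\cap Y_j$. So the two reductions of $abc$ continue to the two sides of (4), which are equal.

By Bergman's Diamond Lemma [Be], the irreducible words are linearly independent in the quotient algebra. They include $Y$, so the amalgam embeds. ∎

### Proof of Theorem B(a)

Write $(S_i)_{i\in G}$ for the amalgam. Condition (2) becomes
$$S_{ik}\cap (S_i^1\cdot_iS_{ij})\subseteq S_j\qquad(i\ne k).\tag{5}$$
Define a partial product on $U=\bigcup_iS_i$ by
$$p*t=s\cdot_i(u\cdot_jt)\quad\text{whenever }\ p=s\cdot_iu,\ \ s\in S_i^1,\ u\in S_{ij},\ t\in S_j.$$
The expression makes sense because $S_{ij}$ is a right ideal of $S_j$.

*The product is well defined.* Suppose also that $p=s'\cdot_ku'$ with $s'\in S_k^1$, $u'\in S_{kl}$ and $t\in S_l$. If $i=k$, the two values agree by (3). If $i\ne k$, then $p\in S_j\cap S_l$ by (5). Comparing with the factorization $p=1\cdot p$ in $S_i$ and in $S_k$, we see that the two values are $p\cdot_jt$ and $p\cdot_lt$. These agree because $p,t\in S_{jl}$.

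In particular, $*$ extends the multiplication of every member.

*If $a*b$ and $b*c$ are defined, then $(a*b)*c$ and $a*(b*c)$ are defined and equal.* Write
$$a=s\cdot_iu,\quad u\in S_{ij},\quad b\in S_j;\qquad b=s'\cdot_ku',\quad u'\in S_{kl},\quad c\in S_l.$$
If $k\ne j$, then $b\in S_l$ by (5), and we may replace $(k,s',u')$ by $(j,1,b)$. So assume $k=j$. Then $b*c\in S_j$. Put
$$e=u\cdot_jb=(u\cdot_js')\cdot_ju',\qquad d=u\cdot_j(b*c)=(u\cdot_js')\cdot_j(u'\cdot_lc).$$
Both lie in $S_{ij}$, and
$$a*b=s\cdot_ie,\qquad e*c=d,\qquad a*(b*c)=s\cdot_id.$$
If $i=j$, the factorization $a*b=(sus')u'$ in $S_j$ gives $(a*b)*c=s\cdot_id$. If $i\ne j$, then $e\in S_l$ by (5). Hence $e\in S_{il}$, and
$$(a*b)*c=s\cdot_i(e\cdot_lc)=s\cdot_i(e*c)=s\cdot_id.$$

It follows that the length-reducing rules $pt\to p*t$ on the free semigroup $U^+$ are locally confluent. By Newman's lemma, normal forms are unique. Letters are irreducible, so $U$ embeds in the quotient semigroup. ∎

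To recover the theorem of [KN], suppose the domains are two-sided ideals. Then (1) is the case $x=y$, $s'=1$, $u'=su$ of (3). Conversely, assume (1) and put $p=su=s'u'\in D_x\cap D_y$. The two sides of (3) then represent $[1,p]\cdot_x[x,t]$ and $[1,p]\cdot_y[x,t]$. They agree because both factors lie in $S_x\cap S_y$.

## 4. A reduction from the word problem

Fix a finitely presented group $\Gamma$ with unsolvable word problem (Novikov–Boone). From a word in its generators one can compute a *table* $(X,\Delta,a)$ with the following properties.

* $X$ is a finite set containing symbols $1$ and $a$.
* $\Delta\subseteq X^3$ contains $(1,x,x)$ and $(x,1,x)$ for all $x\in X$.
* As a monoid, $\Gamma$ has generators $X$ and defining relations "$1$ equals the empty word" and $xy=z$ for $(x,y,z)\in\Delta$.
* The symbol $a$ represents the given word.

To do this, start from a finite monoid presentation of $\Gamma$ with relations $r=1$. Add a symbol for every prefix of a relator or of the given word, and record how each prefix extends the previous one. Add the triples $(r,1,1)$ for the relators.

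Let $\mathcal K$ be a decidable class of pointed amalgams with $n$ members. The members are finite, or finite-dimensional over a fixed finite field or $\mathbb Q$. A *test* consists of finitely many unknowns, two of which are called $\zeta$ and $\zeta'$, and finitely many conditions. Each condition either places an unknown in a specified member, or equates two terms evaluated in specified members.

The next lemma adapts Evans's argument relating embeddability to the word problem [E].

**Lemma 1.** *Suppose that from each table one can compute a test such that:*

*(i) if $a=1$ in $\Gamma$, then $\zeta=\zeta'$ for every solution in an embeddable amalgam;*

*(ii) if $a\ne1$ in $\Gamma$, then some embeddable amalgam in $\mathcal K$ has a solution with $\zeta\ne\zeta'$.*

*Then the embeddable amalgams in $\mathcal K$ are not recursively enumerable.*

**Proof.** Otherwise, enumerate them together with all assignments of their elements to the unknowns. Stop on finding a solution with $\zeta\ne\zeta'$. This procedure stops exactly when $a\ne1$. The words equal to $1$ are also recursively enumerable, so the word problem of $\Gamma$ would be solvable. ∎

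For a fixed $n$-element subset $I\subseteq G$, the construction in Theorem D is computable. It preserves finiteness, finite dimension and nilpotency. It produces (right) ideal domains when $\{0\}$ and the intersections are (right) ideals of the members. So it remains to construct tests for three classes.

* **Theorem C:** three finite groups.
* **Theorem B(b):** three finite nilpotent semigroups with a common zero, with each $S_{kl}$ a right ideal of $S_k$.
* **Theorem A(b):** four finite-dimensional nilpotent algebras, with each $A_{kl}$ an ideal of $A_k$.

Below, $X^{(d)}\subseteq\Gamma$ denotes the finite set of products of at most $d$ elements of $X$.

## 5. Three groups: proof of Theorem C

We glue three copies of a symmetric group. Brown's description of Thompson's group $V$ by a triangle of symmetric groups [Br] is a precedent for such a construction.

Let $\Omega=\Delta\times\{0,1\}$. Write $\omega_1,\omega_2,\omega_3$ for the entries of the triple underlying $\omega\in\Omega$. Let $\Sigma=\mathrm{Sym}(\Omega)$, with point stabilizers $\Sigma_\omega$. Let $H_l\le\Sigma$ consist of the permutations that preserve the $l$-th entry of every point. Put $o=((1,1,1),0)$, and let $\tau$ be the transposition of $o$ and $((a,1,a),1)$.

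For $l\ne m$ and $\omega\in\Omega$ we have
$$\Sigma=\langle H_l,H_m\rangle,\qquad \Sigma_\omega=\langle H_l\cap\Sigma_\omega,\ H_m\cap\Sigma_\omega\rangle.\tag{6}$$
To see this, join two triples of $\Delta$ when they agree in entry $l$ or in entry $m$. Each $(x,y,z)$ is connected to $(1,1,1)$ through one of $(x,1,x)$, $(1,z,z)$, $(z,1,z)$. Every triple occurs twice in $\Omega$, so the corresponding graphs on $\Omega$ and on $\Omega\setminus\{\omega\}$ are connected. The transpositions along the edges of a finite connected graph generate the symmetric group on its vertices, which proves (6).

**The test.** For an amalgam $(P_1,P_2,P_3)$, the unknowns are $f_k(\sigma)\in P_k$ for $\sigma\in\Sigma$, and $c,\zeta,\zeta'\in P_1\cap P_2\cap P_3$. The conditions are:

* each $f_k:\Sigma\to P_k$ is a homomorphism;
* $f_k=f_m$ on $H_l$ whenever $\{k,l,m\}=\{1,2,3\}$;
* $c$ commutes with $f_k(\Sigma_o)$ for every $k$;
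* $\zeta=f_2(\tau)cf_2(\tau)^{-1}$ and $\zeta'=f_3(\tau)cf_3(\tau)^{-1}$.

**Verification of (i).** Work in a group containing the amalgam. Let $K_\omega$ be generated by $f_1(\Sigma_\omega)$, $f_2(\Sigma_\omega)$ and $f_3(\Sigma_\omega)$. By (6) and the second condition, any two of these three subgroups already generate $K_\omega$.

Let $\{k,l,m\}=\{1,2,3\}$. For $\sigma\in H_l$, the element $f_k(\sigma)=f_m(\sigma)$ therefore conjugates $K_\omega$ onto $K_{\sigma\omega}$. By (6) again,
$$f_k(\sigma)K_\omega f_k(\sigma)^{-1}=K_{\sigma\omega}\qquad\text{for all }k,\sigma,\omega.$$
Consequently $f_k(\sigma)^{-1}f_m(\sigma)$ lies in the normalizer $N$ of $K_o$.

Its class in $N/K_o$ is unchanged when $\sigma$ is multiplied on the right by an element of $\Sigma_o$. So the class depends only on $\omega=\sigma o$, and we denote it by $g_{km}(\omega)$. It is also unchanged when $\sigma$ is multiplied on the left by an element of $H_l$. Hence it depends only on $\omega_l$, and we may write
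$$g_{23}(\omega)=\alpha(\omega_1),\qquad g_{31}(\omega)=\beta(\omega_2),\qquad g_{21}(\omega)=\gamma(\omega_3).$$

Since $g_{23}g_{31}=g_{21}$, we have $\alpha(x)\beta(y)=\gamma(z)$ for all $(x,y,z)\in\Delta$. Taking $\sigma=\mathrm{id}$ gives $\alpha(1)=\beta(1)=1$. The triples $(x,1,x)$ and $(1,x,x)$ then give $\alpha=\beta=\gamma$. Thus $\alpha$ induces a homomorphism $\Gamma\to N/K_o$.

If $a=1$ in $\Gamma$, it follows that $f_2(\tau)^{-1}f_3(\tau)\in K_o$. This element commutes with $c$, so $\zeta=\zeta'$.

**Verification of (ii).** Let $\Lambda=E\rtimes\Gamma$, where $E$ is the additive group of $\mathbb F_2\Gamma$ and $\Gamma$ acts by left multiplication. Let $\varepsilon\in E$ be the basis element at the identity. No nontrivial element of $\Gamma$ commutes with $\varepsilon$.

In the group $T=\Lambda^\Omega\rtimes\Sigma$, define $d_k\in\Gamma^\Omega$ and $f_k$ by
$$d_1(\omega)=\omega_2^{-1},\qquad d_2(\omega)=\omega_1,\qquad d_3(\omega)=1,\qquad f_k(\sigma)=d_k^{-1}\sigma d_k.$$
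The values of $d_2d_3^{-1}$, $d_3d_1^{-1}$ and $d_2d_1^{-1}$ at $\omega$ are $\omega_1$, $\omega_2$ and $\omega_3$. These three elements therefore centralize $H_1$, $H_2$ and $H_3$, respectively. This gives the second condition.

Let $c\in E^\Omega$ have value $\varepsilon$ at $o$ and be trivial elsewhere. It commutes with $\Sigma_o$. It also commutes with every $d_k$, because $d_k(o)=1$. This gives the third condition.

Define $\zeta$ and $\zeta'$ by the last condition. Both are supported at $\tau o$, with values $a^{-1}\varepsilon a$ and $\varepsilon$ respectively. They differ if $a\ne1$.

Finally, put $P_k=\langle f_k(\Sigma),c,\zeta,\zeta'\rangle\le T$. This group is finite, since $f_k(\Sigma)$ is finite and the other three generators lie in the normal elementary abelian 2-subgroup $E^\Omega$. The three subgroups $P_k$ form the required embeddable amalgam. ∎

**Corollary 2.** *It is undecidable whether a triangle of finite groups is developable, that is, whether its vertex groups inject into its colimit.*

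**Proof.** Three members and their intersections form a triangle of groups. The verification of (i) needs only homomorphisms from the $P_k$ to a group that agree on intersections and are injective on $P_3$, which contains both $\zeta$ and $\zeta'$. So the proof of Lemma 1 applies with "developable" in place of "embeddable". ∎

## 6. Three semigroups: proof of Theorem B(b)

We encode the table in a Brandt semigroup, a device used in [HKMST] and [J]. The new requirement is that all intersections be right ideals.

Let $Q=\mathbb Z/10\cup\{\infty\}$, and define the following lists.

| $i$ | $N(i)$ | $i$ | $N(i)$ |
|---|---|---|---|
| 0 | $1,2,3,4,5,7,8,\infty$ | 5 | $6,7,8,9,0,2,3,\infty$ |
| 1 | $2,3,4,5,7,8,\infty$ | 6 | $7,8,9,0,2,3,\infty$ |
| 2 | $3,\infty$ | 7 | $8,\infty$ |
| 3 | $4,5,7,8,\infty$ | 8 | $9,0,2,3,\infty$ |
| 4 | $5,7,8,\infty$ | 9 | $0,2,3,\infty$ |

Call $\{i\}\times N(i)$ *row $i$*. Define three relations on $Q$:

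* $E_1$ consists of rows $0,1,3,4$ and the pair $(5,7)$;
* $E_2$ consists of rows $5,6,8,9$ and the pair $(0,2)$;
* $E_3$ consists of rows $1,2,4,6,7,9$.

Adding 5, with $\infty$ fixed, interchanges $E_1$ and $E_2$ and preserves $E_3$. The lists show that each $E_k$ is irreflexive and transitive.

**The test.** The unknowns are $[i\,x\,j]$ for $x\in X$ and $(i,j)\in E_1\cup E_2\cup E_3$. Require $[i\,x\,j]\in S_k$ whenever $(i,j)\in E_k$. Call a triple $(i,j,l)$ *good* if
$$[i\,x\,j][j\,y\,l]=[i\,z\,l]\qquad\text{for all }(x,y,z)\in\Delta.\tag{7}$$
Require (7) in $S_k$ whenever $(i,j),(j,l)\in E_k$. Put $\zeta=[0\,a\,\infty]$ and $\zeta'=[0\,1\,\infty]$.

**Verification of (i).** Work in a semigroup containing the amalgam. Let $j\in\{8,\infty\}$. The triples $(5,6,j)$ and $(5,6,7)$ are good in $S_2$, the triples $(6,7,j)$ and $(4,7,j)$ are good in $S_3$, and $(4,5,7)$ is good in $S_1$. Hence, for $(x,y,z)\in\Delta$,
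$$\begin{aligned}
[4\,x\,5][5\,y\,j]&=[4\,x\,5][5\,1\,6][6\,1\,7][7\,y\,j]\\
&=[4\,x\,5][5\,1\,7][7\,y\,j]=[4\,x\,7][7\,y\,j]=[4\,z\,j].
\end{aligned}$$
Thus $(4,5,8)$ and $(4,5,\infty)$ are good. By symmetry, so are $(9,0,3)$ and $(9,0,\infty)$.

Let $v_0,v_1,\dots$ be the periodic sequence $0,3,4,5,8,9,0,3,\dots$. Every triple $(v_n,v_{n+1},v_{n+2})$ or $(v_n,v_{n+1},\infty)$ is good, either by the computation above or by a condition in $S_1$ or $S_2$. For a word over $X$, possibly empty, put
$$F(x_1\cdots x_n)=[v_0\,x_1\,v_1]\cdots[v_{n-1}\,x_n\,v_n]\,[v_n\,1\,\infty].$$
For words $W,W'$ and $(x,y,z)\in\Delta$, goodness gives
$$F(W1)=F(W),\qquad F(WxyW')=F(Wz1W').$$
In particular $F(W1xW')=F(Wx1W')$. So any letter $1$ can be moved to the end and deleted, and therefore $F(WxyW')=F(WzW')$.

Hence $F(W)$ depends only on the value of $W$ in $\Gamma$. Since $F(a)=\zeta$ and $F(1)=\zeta'$, this proves (i).

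**Verification of (ii).** For finite $j\in N(i)$, let $d(i,j)\in\{1,\dots,9\}$ be the residue of $j-i$. Put $d(i,\infty)=d(i,j)$, where $j$ is the last finite entry of the list $N(i)$. If $(i,j),(j,l)\in E_k$, then
$$d(i,j)+d(j,l)\le d(i,l).$$
Indeed, equality holds except for $(1,2,\infty)$ and $(6,7,\infty)$, where the inequality reads $2\le7$.

Consider the Brandt semigroup $(Q\times\Gamma\times Q)\cup\{0\}$, in which $(i,g,j)(j,h,l)=(i,gh,l)$ and all other products are zero. Its subsets
$$S_k=\{0\}\cup\{(i,g,j):(i,j)\in E_k,\ g\in X^{(d(i,j))}\}$$
are finite subsemigroups. They are nilpotent because each $E_k$ is a strict partial order.

The set of allowed labels $g$ depends only on $(i,j)$. So $S_k\cap S_l$ is given by the same formula with $E_k\cap E_l$ in place of $E_k$. There are three intersections.

* $E_1\cap E_3$ consists of rows 1 and 4, and $E_2\cap E_3$ consists of rows 6 and 9. A nonzero product lies in the row of its left factor, so $S_{13}$ and $S_{23}$ are right ideals of the two members containing them.
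* $E_1\cap E_2=\{(0,2),(5,7)\}$. No pair in $E_1\cup E_2$ starts at 2 or 7, so $S_{12}S_1=S_{12}S_2=\{0\}$.

Thus we have an embeddable amalgam in the required class. The assignment $[i\,x\,j]=(i,x,j)$ solves the test, and $\zeta\ne\zeta'$ if $a\ne1$. ∎

**Remark.** The right ideal hypothesis cannot be dropped from the decidable case $|G|=2$. Use instead the two linear orders $0<1<2<3<\infty$ and $2<3<0<1<\infty$, with $v_n=n\bmod4$. Let $S_k$ be generated by zero and the corresponding elements $(i,x,j)$, $x\in X$. The same proof recovers the undecidability theorem of [S, J] for two semigroups. By Theorem D, globalizability with arbitrary subsemigroup domains is undecidable for every nontrivial $G$.

## 7. Four algebras: proof of Theorem A(b)

By Theorem A(a), the construction must use non-distributivity. We use triples of subspaces shaped like the two axes and the diagonal of a plane. The resulting relations move letters between two stacks; compare the use of two pushdown automata in [BMM].

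### 7.1. A coloured quiver

The vertex set is
$$Q=\{L_0,L_1,L_2,R_0,R_1,R_2,p,q,u,v,w\}.$$
The letters $L,L'$ range over the $L_i$, and $R,R'$ range over the $R_i$. Each arrow has a set of colours in $\{1,2,3,4\}$, written as a string of digits.

The *stack arrows* are
$$L_0\xrightarrow{1}L_1,\quad L_1\xrightarrow{3}L_2,\quad L_2\xrightarrow{1}L_1,\qquad
R_1\xrightarrow{3}R_0,\quad R_2\xrightarrow{2}R_1,\quad R_1\xrightarrow{3}R_2.$$
Exactly one stack arrow leaves each $L$, and exactly one enters each $R$. Consecutive stack arrows have different colours.

For all $L$ and $R$ there are arrows with the following colour sets.

| $m$ | $p$ | $q$ | $u$ | $v$ |
|---|---|---|---|---|
| $L\to m$ | 2 | 3 | 12 | 23 |
| $m\to R$ | 134 | 124 | 34 | 14 |

There are five further arrows:
$$L_1\xrightarrow{12}w,\quad L_2\xrightarrow{12}w,\quad L_0\xrightarrow{1234}w,\quad w\xrightarrow{34}R_0,\quad L_0\xrightarrow{1234}R_0.$$

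Finally, there are four *special* arrows. Each has three versions, with their own colour sets.

| arrow | plain | twin | null |
|---|---|---|---|
| $p\to u$ | 12 | 13 | 14 |
| $p\to w$ | 12 | 13 | 14 |
| $p\to v$ | 23 | 13 | 34 |
| $q\to v$ | 23 | 12 | 24 |

Non-special arrows have only a plain version.

Ignoring null versions, the paths $i\to j\to l$ whose two arrows share a colour are exactly the following.

* **(P1)** $L\to L'\to m$ with $m\in\{p,q,u,v,w\}$, where the colour of the stack arrow is a colour of $L'\to m$.
* **(P2)** $m\to R\to R'$ with $m\in\{p,q,u,v\}$, where the colour of the stack arrow is a colour of $m\to R$.
* **(P3)** $L\to m\to n$, where $m\to n$ is special and in its plain version.
* **(P4)** $m\to n\to R$, where $m\to n$ is special and in its twin version.
* **(P5)** $L_0\to w\to R_0$.

The tables give the following closure property.

**(Cl)** *In each of (P1)–(P5), there is a non-special arrow $i\to l$, and its colour set contains the colour sets of both arrows of the path.*

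### 7.2. The test

For each arrow $i\to j$ and each $x\in X$, take an unknown $[i\,x\,j]$ for the plain version. For a special arrow, also take unknowns $[i\,x\,j]^{\rm tw}$ and $[i\,x\,j]^{\rm nu}$ for the twin and null versions. Impose these conditions.

* Each unknown lies in $A_k$ for every colour $k$ of its version.
* For special arrows, $[i\,x\,j]^{\rm tw}=[i\,x\,j]+[i\,x\,j]^{\rm nu}$, in the member whose colour the three versions share.
* Equations (7) hold along every path (P1)–(P5), in a member whose colour the two arrows share. In (P4), the first factor is the twin unknown.
* For every path $m\to n\to R$ with $m\to n$ special, $[m\,x\,n]^{\rm nu}[n\,y\,R]=0$ in $A_4$ for all $x,y\in X$. Both factors have colour 4.

Put $\zeta=[L_0\,a\,R_0]$ and $\zeta'=[L_0\,1\,R_0]$.

### 7.3. Verification of (i)

Work in an algebra containing the amalgam. The second and fourth conditions show that (7) also holds along (P4) with the plain unknown as first factor.

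Let $m\to n$ be special, let $n\to R$ be an arrow, and let $(x,y,z)\in\Delta$. Then
$$\begin{aligned}
[L\,x\,m][m\,y\,R]&=[L\,x\,m][m\,y\,n][n\,1\,R]=[L\,z\,n][n\,1\,R],\\
[L\,x\,n][n\,y\,R]&=[L\,1\,m][m\,x\,n][n\,y\,R]=[L\,1\,m][m\,z\,R].
\end{aligned}$$
The first line, applied to $(1,z,z)$, shows that the two right sides are equal.

The special arrows connect $p,q,u,v$. Hence
$$H(L,z,R):=[L\,x\,m][m\,y\,R]$$
is independent of $m\in\{p,q,u,v\}$ and of the choice of $x,y$ with $(x,y,z)\in\Delta$. For $R=R_0$ we may also take $m=w$. By (P5),
$$H(L_0,z,R_0)=[L_0\,z\,R_0].\tag{8}$$

Extend the notation by $L_{i+2}=L_i$ and $R_{i+2}=R_i$ for $i\ge1$. For $i,j\ge0$ put
$$\ell_i(x)=[L_i\,x\,L_{i+1}],\qquad r_j(x)=[R_{j+1}\,x\,R_j],\qquad h_{i,j}(x)=H(L_i,x,R_j).$$
For $(x,y,z)\in\Delta$ we have
$$\ell_i(x)\,h_{i+1,j}(y)=h_{i,j}(z)=h_{i,j+1}(x)\,r_j(y).\tag{9}$$
For the first equality, write $h_{i+1,j}(y)=[L_{i+1}\,y\,m][m\,1\,R_j]$ and use (P1). Take $m=u$ if the stack arrow has colour 1, and $m=v$ if it has colour 3. For the second equality, write $h_{i,j+1}(x)=[L_i\,1\,m][m\,x\,R_{j+1}]$ and use (P2). Take $m=p$ for colour 3, and $m=q$ for colour 2.

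For a word $x_1\cdots x_n$ over $X$ and $0\le i\le n$, put
$$F(x_1\cdots x_n)=\ell_0(x_1)\cdots\ell_{i-1}(x_i)\;h_{i,n-i}(1)\;r_{n-i-1}(x_{i+1})\cdots r_0(x_n).$$
This is independent of $i$, because (9) gives $\ell_i(x)h_{i+1,j}(1)=h_{i,j}(x)=h_{i,j+1}(1)r_j(x)$.

Let $W$ and $W'$ be words of lengths $i$ and $j$. Let $\lambda$ and $\rho$ be the corresponding, possibly empty, products of $\ell$'s and $r$'s. Then
$$F(WW')=\lambda\,h_{i,j}(1)\,\rho,\qquad F(WxW')=\lambda\,h_{i,j}(x)\,\rho.$$
For $(x,y,z)\in\Delta$ we also get
$$F(WxyW')=\lambda\,\ell_i(x)h_{i+1,j}(y)\,\rho=\lambda\,h_{i,j}(z)\,\rho=F(WzW').$$
So $F$ respects all defining relations of $\Gamma$. By (8), $F(a)=\zeta$ and $F(1)=\zeta'$. This proves (i).

### 7.4. Verification of (ii)

**Weights.** Assign a weight $d(i,j)$ to each arrow as follows.

* Stack arrows and special arrows have weight 1.
* An arrow $L\to m$ has base weight 1 for $m=p,q$ and base weight 3 for $m=u,v,w$. Add 1 if its colour set contains the colour of the stack arrow leaving $L$.
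* An arrow $m\to R$ has base weight 3 for $m=p,q$ and base weight 1 for $m=u,v,w$. Add 1 if its colour set contains the colour of the stack arrow entering $R$.
* The arrow $L_0\to R_0$ has weight 6.

Along every path (P1)–(P5),
$$d(i,j)+d(j,l)\le d(i,l).\tag{10}$$
In (P1), the arrow $L\to m$ receives the extra 1. The arrow $L'\to m$ does not, because $L'\ne L_0$ and so its colour set does not contain both 1 and 3. Case (P2) is symmetric, since no arrow $m\to R$ occurring there has both colours 2 and 3. In (P3) and (P4), the left side is at most 3 and the right side is at least 3. In (P5), both sides equal 6.

**The ambient algebra.** Let $V_d\subseteq\Bbbk\Gamma$ be the span of $X^{(d)}$. Let
$$Z=\bigoplus_{i\to j\ \text{special}}V_1\,\nu_{ij}$$
be a direct sum of four copies of $V_1$, with zero multiplication. Put $B=M_Q(\Bbbk\Gamma)\times Z$, and denote the matrix units by $e_{ij}$.

To each version of an arrow $i\to j$ attach a finite-dimensional subspace of $B$, called a *piece*:
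$$\text{plain: }V_{d(i,j)}e_{ij},\qquad
\text{twin: }\{\xi e_{ij}+\xi\nu_{ij}:\xi\in V_1\},\qquad
\text{null: }V_1\nu_{ij}.$$
Let $A_k$ be the sum of the pieces having colour $k$.

**Intersections.** We claim that $A_k\cap A_l$ is the sum of the pieces having both colours $k$ and $l$. As a vector space, $B$ is the direct sum of its $(i,j)$-components, where $V_1\nu_{ij}$ is included in the component of $e_{ij}$. Each $A_k$ respects this decomposition, so we may check one component at a time.

For a non-special arrow the claim is clear. For a special arrow, one colour belongs to all three pieces, and each remaining colour belongs to exactly one piece, a different one for each colour. The three pieces meet pairwise in zero. The claim follows.

**Products.** The product of two pieces sharing a colour is zero unless they form a path (P1)–(P5). In that case (10) puts the product in the piece of the composite arrow. By (Cl), this piece has all the colours of both factors.

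Hence each $A_k$ is a subalgebra, and each $A_k\cap A_l$ is a two-sided ideal of $A_k$. The only simple cycles of the quiver are $L_1\rightleftarrows L_2$ and $R_1\rightleftarrows R_2$, and neither is monochromatic. So each $A_k$ is nilpotent.

Thus $(A_1,A_2,A_3,A_4)$ is an embeddable amalgam in the required class. The assignment
$$[i\,x\,j]=xe_{ij},\qquad[i\,x\,j]^{\rm tw}=xe_{ij}+x\nu_{ij},\qquad[i\,x\,j]^{\rm nu}=x\nu_{ij}$$
solves the test, and $\zeta\ne\zeta'$ if $a\ne1$ in $\Gamma$. This completes the proof of Theorem A. ∎

## References

[Be] G. M. Bergman, *The diamond lemma for ring theory*, Adv. Math. 29 (1978), 178–218.

[BMM] J.-C. Birget, S. Margolis, J. Meakin, *On the word problem for tensor products and amalgams of monoids*, Internat. J. Algebra Comput. 9 (1999), 271–294.

[Br] K. S. Brown, *The geometry of finitely presented infinite simple groups*, in: Algorithms and Classification in Combinatorial Group Theory, MSRI Publ. 23, Springer, 1992.

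[DE] M. Dokuchaev, R. Exel, *Associativity of crossed products by partial actions, enveloping actions and partial representations*, Trans. Amer. Math. Soc. 357 (2005), 1931–1952.

[DJV] M. Dokuchaev, E. Jerez, J. L. Vilca-Rodríguez, *Globalization of partial group actions on not necessarily associative algebras and covariant representations*, arXiv:2604.21167.

[DRS] M. Dokuchaev, Á. del Río, J. J. Simón, *Globalizations of partial actions on nonunital rings*, Proc. Amer. Math. Soc. 135 (2007), 343–352.

[E] T. Evans, *Embeddability and the word problem*, J. London Math. Soc. 28 (1953), 76–80.

[F] M. Ferrero, *Partial actions of groups on semiprime rings*, in: Groups, Rings and Group Rings, Lect. Notes Pure Appl. Math. 248, Chapman & Hall/CRC, 2006.

[GP] P. A. Grillet, M. Petrich, *Free products of semigroups amalgamating an ideal*, J. London Math. Soc. (2) 2 (1970), 389–392.

[HKMST] T. E. Hall, S. I. Kublanovskii, S. Margolis, M. V. Sapir, P. G. Trotter, *Algorithmic problems for finite groups and finite 0-simple semigroups*, J. Pure Appl. Algebra 119 (1997), 75–96.

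[J] M. Jackson, *The embeddability of ring and semigroup amalgams is undecidable*, J. Austral. Math. Soc. Ser. A 69 (2000), 272–286.

[KK] M. Khrypchenko, F. Klock, *Globalization of partial monoid actions via abstract rewriting systems*, arXiv:2512.21173.

[KN] M. Khrypchenko, B. Novikov, *Reflectors and globalizations of partial actions of groups*, J. Aust. Math. Soc. 104 (2018), 358–379; arXiv:1602.05504.

[S] M. V. Sapir, *Algorithmic problems for amalgams of finite semigroups*, J. Algebra 229 (2000), 514–531.
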